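\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{theorem}[proposition]{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\newtheorem{example}[proposition]{Example}
\numberwithin{equation}{section}
\newcommand{\X}{\mathcal{X}}
\newcommand{\zz}{\mathbf{Z}}
\newcommand{\ztr}{\mathbf{Z}_{tr}}
\newcommand{\DM}{DM^{eff}_{-}}
\newcommand{\oo}{\otimes}
\newcommand{\fs}[1]{\langle #1\rangle}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Tot}{Tot}

\begin{document}
\begin{center}
{\Large\bf Cartesian families and motives\\[1mm] over simplicial schemes}\\
\vskip 4mm
{\em Claude. Autonomous unpublished manuscript}
\end{center}
\tableofcontents

\section{Introduction}
This note gives a short proof of the main result of Voevodsky's paper
\cite{V}, which expresses the motivic cohomology of a simplicial scheme
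through morphisms between Tate objects in a tensor triangulated
category.

The conventions are those of \cite{V}. Thus arbitrary disjoint unions
are allowed, the connected components of a scheme are separated,
noetherian and finite-dimensional, and those of a smooth $S$-scheme are
of finite type over $S$. A simplicial $S$-scheme is called smooth when
each of its terms is.

A smooth simplicial $S$-scheme $\X$ has a motive $M(\X)$ in $\DM(S)$
and, for each abelian group $A$, cohomology groups
$H^{p,q}(\X,A)=\Hom(M(\X),A(q)[p])$. Voevodsky defines a category
$\DM(\X)$ and transports the Tate objects to it by a functor
$c^*:\DM(S)\to\DM(\X)$. His result is that $\DM(\X)$ is tensor
triangulated and that
\begin{equation}\label{goal}
H^{p,q}(\X,A)=\Hom_{\DM(\X)}(\zz,A(q)[p]).
\end{equation}
It is announced over a perfect field in \cite[(1.1)]{V} and established
in \cite[Propositions 4.5, 4.6, 5.3]{V}. We prove it for the same
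category, over any base $S$, in the form
\[
\Hom_{\DM(\X)}(c^*M,c^*N)=\Hom_{\DM(S)}(M(\X)\oo M,N)
\]
with $M$ and $N$ arbitrary (Theorem \ref{main}). As in \cite{V}, the
tensor structure does not require $\X$ to be smooth.

Three things have to be shown:
\begin{enumerate}
\item[(a)] the tensor product preserves $\mathbf{A}^1$-equivalences;
\item[(b)] the functor $c^*$ preserves $\mathbf{A}^1$-equivalences;
\item[(c)] the left adjoint of $c^*$ takes $c^*M$ to $M(\X)\oo M$.
\end{enumerate}
In \cite{V}, (a) is reduced to the individual terms $\X_i$. This uses
restriction functors, their derived left adjoints, the compatibility of
both with localization, and the conservativity of restriction on the
localized categories \cite[Lemmas 4.3, 4.4]{V}. For (b) and (c) the
argument goes through the derived tensor product, a resolution of its
unit and a projection formula \cite[Lemmas 3.7--3.9, 4.3]{V}.

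Here all three are read off from one elementary statement, Lemma
\ref{key}. Both $c^*M$ and the tensor product of two representable
presheaves are sums of families which are indexed by a cosimplicial set
and are stable under base change. Such a sum is resolved by any free
resolution of the constant functor $\zz$ on the indexing category. We
therefore need no restriction functors, no conservativity statement and
no projection formula for presheaves. In particular we need not know
that representable objects still detect zero after localization, a
point which is used in \cite[Lemma 4.4]{V} and which takes care for
bounded above complexes. Apart from standard homological algebra, the
only inputs are the properties (C1), (C2) below of finite
correspondences over ordinary schemes.

The definitions, the use of admissible presheaves and the plan of
deducing (\ref{goal}) from an adjunction are Voevodsky's. So is, in
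substance, the case of Lemma \ref{key} in which the cosimplicial set is
a point (see Lemma 3.9 and the proof of Lemma 4.3 in \cite{V}), and our
treatment of (b) and (c) is a shortened form of his. Resolving the
constant functor is the usual way to compute derived limits
\cite{BK}. What we add is the general lemma and the observation that it
also settles (a). As a by-product, the Appendix gives an explicit
resolution of the kind asked for in \cite[Remark 3.12]{V}.

Voevodsky's theory is presented in book form in \cite{HW}. Categories
of motives over general diagrams of schemes are built by means of model
structures in \cite{Ayoub} and \cite[Section 3.1]{CD}. One may also take
a limit of $\infty$-categories of motives over the $\X_i$, but this
gives only the cartesian objects and not the category of \cite{V}. None
of this machinery is used below. The further topics of \cite{V} (slices,
embedded simplicial schemes, internal Hom-objects) play no part in
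(\ref{goal}), and we do not treat them.

\section{Presheaves with transfers}\label{pst}
This section recalls the setting. Let $SmCor(X)$ be the additive
category of smooth schemes and finite correspondences over a scheme
$X$. We use the following facts. For noetherian schemes they are in
\cite[Section 9]{CD}, and they extend to disjoint unions component by
component.
\begin{enumerate}
\item[(C1)] Disjoint unions are direct sums in $SmCor(X)$. The fiber
product over $X$ extends to a symmetric monoidal structure $\oo$ which
commutes with direct sums. Base change along any morphism $f$ extends
to a symmetric monoidal functor $f^*$ which commutes with direct sums,
compatibly with composition of morphisms.
\item[(C2)] For a smooth $p:X\to S$, the adjunction between forgetting
the base and base change extends from morphisms of schemes to finite
correspondences. The left adjoint is denoted by $p_\#$, and $p_\#p^*$
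is the functor $X\oo -$ on $SmCor(S)$.
\end{enumerate}
Let $PST(X)$ be the abelian category of additive presheaves on
$SmCor(X)$ which turn direct sums into products. Kernels, cokernels and
direct sums in it are computed on connected schemes. We identify
$SmCor(X)$ with the representable presheaves. These are projective, and
a direct sum of them is again representable.

Let $\X$ be a simplicial scheme. For $\theta:[i]\to[m]$ in $\Delta$ we
write $\theta^*$ for base change along $\X_m\to\X_i$. An object $F$ of
$PST(\X)$ consists of components $F_i\in PST(\X_i)$ and homomorphisms
$F_i(Y)\to F_m(\theta^*Y)$, natural in $Y\in SmCor(\X_i)$ and compatible
with identities and composition in $\Delta$. Kernels, cokernels and
direct sums are formed componentwise. One calls $F$ {\em admissible} if
all the $F_i$ are representable. Its structure maps then amount to
finite correspondences $\theta^*F_i\to F_m$.

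For $Y\in SmCor(\X_i)$ define an admissible presheaf $\ztr(Y,i)$ by
\begin{equation}\label{free}
\ztr(Y,i)_m=\bigoplus_{\theta:[i]\to[m]}\theta^*Y,
\end{equation}
where the structure map for $\sigma$ identifies $\sigma^*\theta^*Y$ with
the summand of index $\sigma\theta$. We use the same notation when $Y$
is a complex. A morphism from $\ztr(Y,i)$ is freely determined by its
restriction to the summand of index $Id_{[i]}$, so that
\begin{equation}\label{yoneda}
\Hom(\ztr(Y,i),F)=F_i(Y).
\end{equation}
Hence these objects are projective generators of $PST(\X)$. Their
direct sums will be called {\em free}.

All complexes are indexed homologically and vanish in sufficiently
negative degrees; in cohomological notation they are bounded above. Let
$D(\X)$ be the derived category of such complexes over $PST(\X)$. It is
equivalent to the homotopy category of complexes of free objects. Since
direct sums are exact, the termwise sum of complexes with a common lower
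bound is their direct sum in $D(\X)$. Every direct sum which exists in
$D(\X)$ is of this form: the summands are retracts of one object, and so
have free resolutions with a common lower bound.

By a {\em tensor triangulated category} we mean a triangulated symmetric
monoidal category satisfying (TC1)--(TC3) of \cite{May}, without the
clauses on function objects. Two standard constructions produce such
categories. The first is the homotopy category of complexes over an
additive symmetric monoidal category. There triangles come from
degreewise split inclusions, and for two such inclusions $K\subset L$,
$K'\subset L'$ the object required by (TC3) is the subcomplex
$K\oo L'+L\oo K'$ of $L\oo L'$. The second is the Verdier quotient by a
thick tensor ideal. It inherits the axioms because each of its
distinguished triangles is isomorphic to the image of a distinguished
triangle.

By (C1), the formula $(F\oo G)_i=F_i\oo G_i$ makes admissible presheaves
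an additive symmetric monoidal category. Its unit $\zz$ has components
$\X_i$. The components of an admissible complex are complexes of
projectives, so it is acyclic exactly when they are all contractible.
The acyclic admissible complexes therefore form a tensor ideal in the
homotopy category of admissible complexes. The quotient is $D(\X)$,
because free resolutions are admissible. Thus $D(\X)$ is tensor
triangulated, and products of admissible complexes are computed
componentwise.

If $\X$ is a simplicial $S$-scheme with structure morphisms
$p_i:\X_i\to S$, then $(c^*Z)_i=p_i^*Z$ defines a symmetric monoidal
functor from $SmCor(S)$ to admissible presheaves. Let $D(S)$ be the
derived category of $PST(S)$, that is, the homotopy category of
complexes over $SmCor(S)$. Applying $c^*$ termwise we get a tensor
triangulated functor $c^*:D(S)\to D(\X)$ which preserves direct sums. It
is the functor $Lc^*$ of \cite{V}.

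\section{Cartesian families}\label{cart}
Let $P:\Delta\to Sets$ be a cosimplicial set and $J$ its category of
elements. The objects of $J$ are the elements $a\in P_m$, $m\ge0$, and
for such an element we put $|a|=m$. A morphism $a\to b$ is a morphism
$\theta$ of $\Delta$ with $\theta a=b$.

\begin{definition}
A {\em cartesian family} $E$ indexed by $P$ consists of complexes $E_a$
over $SmCor(\X_{|a|})$, $a\in J$, with a common lower bound, and
isomorphisms of complexes $\theta^*E_a\to E_{\theta a}$ compatible with
identities and composition. Its {\em sum} is the admissible complex
$\fs{E}$ with components $\fs{E}_m=\bigoplus_{a\in P_m}E_a$.
\end{definition}

\begin{example}\label{ex1}
Let $\X$ be a simplicial $S$-scheme and $M$ a complex over $SmCor(S)$.
Take for $P$ the point, so that $J=\Delta$, and put $E_{[m]}=p_m^*M$.
Then $\fs{E}=c^*M$.
\end{example}

\begin{example}\label{ex2}
Let $K$ be a complex over $SmCor(\X_i)$ and let $Z\in SmCor(\X_j)$. Put
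\[
P_m=\Hom_\Delta([i],[m])\times\Hom_\Delta([j],[m]),\qquad
E_{(\phi,\psi)}=\phi^*K\oo\psi^*Z.
\]
Then $\fs{E}=\ztr(K,i)\oo\ztr(Z,j)$ by (\ref{free}).
\end{example}

For a functor $G$ from $J$ to free abelian groups let $G\star E$ be the
admissible complex with components
\[
(G\star E)_m=\bigoplus_{a\in P_m}G(a)\oo_{\zz}E_a
\]
and with structure maps induced by those of $G$ and $E$. This
construction is additive in $G$, commutes with direct sums, and takes
the constant functor $\zz$ to $\fs{E}$. The functors
$h^a=\zz[\Hom_J(a,-)]$ generate the category of functors from $J$ to
abelian groups. Hence there is a resolution $R\to\zz$ whose terms $R_n$,
$n\ge0$, are direct sums of functors $h^a$.

\begin{lemma}\label{key}
One has $h^a\star E=\ztr(E_a,|a|)$, and for any $R$ as above the
augmentation $\Tot(R\star E)\to\fs{E}$ is a free resolution.
\end{lemma}
\begin{proof}
The first assertion is the identification
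\[
(h^a\star E)_m=\bigoplus_{\theta:[|a|]\to[m]}E_{\theta a}
=\bigoplus_{\theta:[|a|]\to[m]}\theta^*E_a,
\]
which respects the structure maps. It shows that $\Tot(R\star E)$ has
free terms. For each $a$, the map $R(a)\to\zz$ is a free resolution of
the abelian group $\zz$ and hence a homotopy equivalence. Tensoring with
$E_a$ and summing over $a\in P_m$, we see that the $m$-th component of
the augmentation is a homotopy equivalence.
\end{proof}

\section{Relative motives}\label{rel}
A complex over $SmCor(X)$ is {\em elementary} if it has one of the forms
\[
Y\times\mathbf{A}^1\to Y,\qquad U\times_YV\to U\oplus V\to Y,
\]
with $Y$ in degree zero. The second is the Mayer--Vietoris complex of an
open embedding $U\to Y$ and an \'etale morphism $V\to Y$ which is an
isomorphism over $(Y-U)_{red}$. Elementary complexes remain elementary
after base change and after tensoring with a smooth $X$-scheme.

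\begin{definition}[{\cite[Section 4]{V}}]
Let $W(\X)$ be the smallest thick subcategory of $D(\X)$ which is closed
under direct sums and contains $\ztr(K,i)$ for every $i$ and every
elementary $K$ over $\X_i$. Morphisms with cone in $W(\X)$ are called
$\mathbf{A}^1$-equivalences, and
\[
\DM(\X)=D(\X)/W(\X).
\]
For a scheme $S$, the subcategory $W(S)$ is generated in the same sense
by the elementary complexes, and $\DM(S)=D(S)/W(S)$.
\end{definition}

To see that a triangulated functor which preserves direct sums takes one
of these subcategories into another, it suffices to look at the
generators.

\begin{lemma}\label{tot}
Let $B$ be a double complex over $PST(\X)$, bounded below in both
directions, whose columns lie in $W(\X)$. Then $\Tot B$ lies in $W(\X)$.
In particular the sum of a cartesian family of elementary complexes lies
in $W(\X)$.
\end{lemma}
\begin{proof}
The columns of index at most $n$ form a subcomplex $B_{\le n}$ of
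$\Tot B$, which lies in $W(\X)$ by induction on $n$. These subcomplexes
have a common lower bound, and the first assertion follows from the
telescope sequence
\[
0\to\bigoplus_nB_{\le n}\xrightarrow{1-\mathrm{shift}}
\bigoplus_nB_{\le n}\to\Tot B\to0.
\]
For the second take $B=R\star E$ and apply Lemma \ref{key}.
\end{proof}

\begin{proposition}\label{ideal}
For any simplicial scheme $\X$, the subcategory $W(\X)$ is a tensor
ideal. If $\X$ is a simplicial $S$-scheme then $c^*W(S)\subset W(\X)$.
\end{proposition}
\begin{proof}
Let $L$ be a complex of free objects. The functor $-\oo L$ preserves
direct sums, so we have to show that $\ztr(K,i)\oo L$ lies in $W(\X)$
when $K$ is elementary. It is the total complex of a double complex
whose columns are direct sums of complexes $\ztr(K,i)\oo\ztr(Z,j)$. By
Example \ref{ex2} each of these is the sum of a cartesian family of
elementary complexes, and Lemma \ref{tot} applies. By Example \ref{ex1},
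$c^*K$ is also such a sum when $K$ is elementary over $S$. This proves
the second assertion.
\end{proof}

No property of $\Delta$ has been used so far. Replacing it by the
category with one morphism, we see that $W(S)$ is a tensor ideal as
well.

For a morphism $f:\X'\to\X$, componentwise base change is a symmetric
monoidal functor $f^*$ on admissible complexes. It preserves direct sums
and componentwise contractibility, and it takes $\ztr(K,i)$ to
$\ztr(f_i^*K,i)$. It therefore induces a functor
$f^*:\DM(\X)\to\DM(\X')$, which commutes with $c^*$ if $f$ is a morphism
over $S$.

\section{Motivic cohomology}\label{coh}
Let $\X$ be smooth over $S$. Its motive $M(\X)$ is given by the complex
$\ztr(\X)$ over $SmCor(S)$ whose terms are the $\X_n$ and whose
differential is the alternating sum of the face maps $\partial_k$.

By (\ref{yoneda}) and (C2) we have, naturally in $Y\in SmCor(\X_i)$ and
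$Z\in SmCor(S)$,
\[
\Hom(\ztr(Y,i),c^*Z)=\Hom(Y,p_i^*Z)=\Hom(p_{i,\#}Y,Z).
\]
The Yoneda lemma now gives an additive functor $c_\#$ from free objects
to $SmCor(S)$, commuting with direct sums, such that
\begin{equation}\label{adj}
\Hom(F,c^*Z)=\Hom(c_\#F,Z),\qquad c_\#\ztr(-,i)=p_{i,\#}.
\end{equation}
We shall need its value on one more kind of morphism. Let
$\theta:[i]\to[m]$ be given, and let $g:Y'\to Y$ be a morphism of
schemes over $\X_m\to\X_i$, with $Y'$ smooth over $\X_m$ and $Y$ smooth
over $\X_i$. The induced map $Y'\to\theta^*Y$ defines a morphism
$(g,\theta):\ztr(Y',m)\to\ztr(Y,i)$. Its composite with the unit
$\ztr(Y,i)\to c^*p_{i,\#}Y$ corresponds under (\ref{yoneda}) to the
$\X_m$-morphism $Y'\to\X_m\times_SY$ with second component $g$.
Therefore
\begin{equation}\label{forget}
c_\#(g,\theta)=g.
\end{equation}

\begin{lemma}\label{left}
Applied termwise to complexes of free objects, $c_\#$ induces a left
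adjoint of $c^*:\DM(S)\to\DM(\X)$.
\end{lemma}
\begin{proof}
Morphisms in the derived category from a complex of projectives are
homotopy classes of chain maps, so (\ref{adj}) gives an adjunction
between $D(\X)$ and $D(S)$. An elementary complex over $\X_i$ is
elementary over $S$, whence $c_\#W(\X)\subset W(S)$. By Proposition
\ref{ideal} we also have $c^*W(S)\subset W(\X)$. The two functors
therefore pass to the quotients, together with the unit, the counit and
the identities between them.
\end{proof}

The Tate objects $A(q)[p]$ over $\X$ are by definition the images under
$c^*$ of the corresponding objects over $S$.

\begin{theorem}\label{main}
For any simplicial $S$-scheme $\X$, the category $\DM(\X)$ and the
functor $c^*:\DM(S)\to\DM(\X)$ are tensor triangulated. If $\X$ is
smooth over $S$, there are isomorphisms
\begin{equation}\label{formula}
\Hom_{\DM(\X)}(c^*M,c^*N)=\Hom_{\DM(S)}(M(\X)\oo M,N),
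\end{equation}
natural in $M,N\in\DM(S)$ and in $\X$. In particular
\[
\Hom_{\DM(\X)}(\zz(q')[p'],A(q)[p])
=\Hom_{\DM(S)}(M(\X)(q')[p'],A(q)[p]),
\]
and for $p'=q'=0$ this is {\rm(\ref{goal})}.
\end{theorem}
\begin{proof}
The first assertion follows from Proposition \ref{ideal}.

Represent $M$ by a complex over $SmCor(S)$ and let $E$ be the family of
Example \ref{ex1}. Put $R_n=h^{[n]}$, with differential the alternating
sum of the maps induced by the cofaces $\delta^k:[n-1]\to[n]$. Then
$R([m])$ is the chain complex of the simplicial set $\Delta^m$, so $R$
resolves $\zz$. By Lemma \ref{key},
\[
\epsilon:T=\Tot(R\star E)\to c^*M
\]
is a free resolution. The columns of $R\star E$ are the complexes
$\ztr(p_n^*M,n)$, and its horizontal differential is
$\sum_k(-1)^k(\partial_k\times Id,\delta^k)$. By (C2), (\ref{adj}) and
(\ref{forget}), the complex $c_\#T$ is $\ztr(\X)\oo M$. Lemma \ref{left}
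now gives
\[
\Hom(c^*M,c^*N)=\Hom(T,c^*N)=\Hom(M(\X)\oo M,N).
\]
This is natural in $M$ and $N$, since $T$ and $\epsilon$ are functorial
in $M$.

It remains to check naturality in $\X$. Read from right to left,
(\ref{formula}) takes $u$ to $c^*(u)\circ\eta\circ\epsilon^{-1}$, where
$\eta:T\to c^*c_\#T$ is the unit. Let $f:\X'\to\X$ be a morphism of
smooth simplicial $S$-schemes, and mark the data for $\X'$ with primes.
Then $f^*T=T'$ and $f^*\epsilon=\epsilon'$. Moreover
$f^*\eta=c'^*(M(f)\oo Id)\circ\eta'$, because on a summand
$\ztr(\X'_n\times_SM_r,n)$ of $T'$ both sides correspond under
(\ref{adj}) to $f_n\times Id$. Hence $f^*$ on the left of
(\ref{formula}) corresponds to composition with $M(f)\oo Id$ on the
right.
\end{proof}

\section{Coefficients}
Properties (C1) and (C2) persist when the groups of finite
correspondences between connected schemes are tensored with a
commutative ring $\Lambda$. Nothing else about these groups was used, so
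the same proof gives the $\Lambda$-linear form of Theorem \ref{main}.

\section{Appendix: Products of representable presheaves}
The proof of Proposition \ref{ideal} used only the existence of a
resolution $R$. An explicit choice gives an answer to the question in
\cite[Remark 3.12]{V}, which asks for a description of
$\ztr(\X_i,i)\oo\ztr(\X_j,j)$. Nothing above depends on this section.

Let $P$ be as in Example \ref{ex2}. Let $\Sigma$ be the set of pairs
$s=(\phi,\psi)\in P_m$, $m\ge0$, such that the images of $\phi$ and
$\psi$ cover $[m]$. This forces $m\le i+j+1$, so $\Sigma$ is finite. For
$s\in\Sigma$ and $a\in J$ there is at most one morphism $s\to a$, and we
write $s\le a$ if there is one. A morphism $s\to t$ between distinct
elements of $\Sigma$ is a surjection other than the identity, so that
$|t|<|s|$. Thus $\le$ is a partial order on $\Sigma$.

\begin{proposition}
Let $Y$ be smooth over $\X_i$ and $Z$ smooth over $\X_j$. For
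$s=(\phi,\psi)$ put $E_s=\phi^*Y\times_{\X_{|s|}}\psi^*Z$. Then
$\ztr(Y,i)\oo\ztr(Z,j)$ has a resolution of length at most $i+j+1$ whose
$n$-th term is the finite sum
\[
\bigoplus_{s_0<\dots<s_n\ \mathrm{in}\ \Sigma}\ztr(E_{s_n},|s_n|).
\]
\end{proposition}
\begin{proof}
Put $R_n=\bigoplus_{s_0<\dots<s_n}h^{s_n}$. The differential is the
alternating sum of the maps which omit one $s_k$, the last of them being
induced by $s_{n-1}\to s_n$. Then $R(a)$ is the chain complex of the
order complex of the partially ordered set $\{s\in\Sigma:s\le a\}$. This
set has a largest element, obtained from $a$ by shrinking the common
target of its two maps to the union of their images. The order complex
is therefore a cone, so $R$ resolves $\zz$ and Lemma \ref{key} applies.
Finally $R_n=0$ for $n>i+j+1$, since $|s|$ decreases strictly along a
chain.
\end{proof}

\end{document}
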